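\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}\newcommand{\bd}{\mathbf d}\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}\newcommand{\bR}{\mathbf R}\newcommand{\rc}{\mathsf r}
\newcommand{\KR}{\mathrm{KR}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Twisted KR fusion products]{Twisted fusion products of Kirillov--Reshetikhin modules and fermionic branching formulas}
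\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be any automorphism of finite order of a simple Lie algebra $\g$. We prove a positive fermionic formula for the graded multiplicities of irreducible $\g^\sigma$-modules in an arbitrary fusion product of Kirillov--Reshetikhin modules over $\g[t]^\sigma$. The formula counts rigged configurations whose riggings and coriggings pass an explicit piecewise-linear test. At $q=1$ it is a branching rule from $\g$ to any fixed-point subalgebra. It contains the formula of Ardonne--Kedem and Di Francesco--Kedem, where $\sigma=1$, and that of Lin, where $\sigma$ is a diagram automorphism and $\g\ne A_{2r}$. The proof determines the images of the evaluation maps on the dual space of functions, by means of a Frobenius splitting.
\end{abstract}
\maketitle

\section{Introduction}

Feigin and Loktev \cite{FL} obtain a grading on a tensor product of cyclic $\g[t]$-modules by placing the factors at distinct points and filtering by the degree in $t$. The same can be done for the twisted current algebra $\g[t]^\sigma$ attached to an automorphism $\sigma$ of finite order. The graded pieces are then modules over the reductive algebra $\g^\sigma$. For a collection $\bR$ of Kirillov--Reshetikhin (KR) modules, write $M^\sigma_{\lambda,\bR}(q)$ for the graded multiplicity of the irreducible $\g^\sigma$-module $V_\lambda$ in this fusion product.

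For $\sigma=1$, Ardonne and Kedem \cite{AK} bounded this polynomial from above by the fermionic sum of \cite{HKOTY}. They obtained only a bound because their evaluation maps were not known to be surjective. Equality was deduced by Di Francesco and Kedem \cite{DFK} from the $Q$-system, and Naoi \cite{Naoi} later gave defining relations for these fusion products. Twisted fusion products were studied by Kus and Venkatesh \cite{KV}. Lin \cite{Lin} extended both the bound and the equality to diagram automorphisms, with the exception of type $A_{2r}$.

These are very special automorphisms. As $\sigma$ varies, $\g[t]^\sigma$ runs through all parahoric subalgebras of all loop algebras, twisted or not. Likewise $\g^\sigma$ runs through the Levi subalgebras, the symmetric subalgebras such as $\mathfrak{so}_n\subset\mathfrak{sl}_n$ and $C_4\subset E_6$, and subalgebras such as $A_8\subset E_8$. Weyl modules for parahoric algebras are treated in \cite{CKO,FKM}, but we know of no published multiplicity formula for KR fusion products in this generality.

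\smallskip

We prove such a formula for every $\g$, $\sigma$, $\bR$ and $\lambda$ (Theorem \ref{main}):
\begin{equation}\label{formula}
M^\sigma_{\lambda,\bR}(q)=\sum_{\substack{\rc\ \text{is $\sigma$-admissible}\\ \rc^*\ \text{is $\sigma^{-1}$-admissible}}}q^{\,\mathrm{cc}(\rc^*)} .
\end{equation}
Here $\rc$ is a rigged configuration of the weight prescribed by $\lambda$ and $\bR$, $\rc^*$ is obtained from it by replacing riggings with coriggings, and $\mathrm{cc}$ is the cocharge. Admissibility is a finite piecewise-linear test which does not involve $\bR$ (Definition \ref{admissible}). For a diagram automorphism the test is a lower bound on each rigging, so \eqref{formula} becomes a sum of products of $q$-binomial coefficients. In general the test couples different strings. The proof also shows that the fusion product, as a module, does not depend on the points.

\smallskip

We use the functional model of Feigin and Stoyanovsky \cite{SF}, filtered as in \cite{AK}. The difficulty is to lift a function from a diagonal while respecting conditions at $0$, at $\infty$ and at the marked points simultaneously. We overcome it by constructing a basis adapted to all these conditions, using the standard Frobenius splitting of a torus \cite{BrK}. Bases of this kind are called valuatively independent in the study of cluster and Calabi--Yau varieties \cite{CMMM,BL}; our argument does not use those results. We then compute the action of certain residue operators on the basis. The resulting operations are modelled on Schilling's crystal operators on rigged configurations \cite{Sch}, see also \cite{SaS}. Conditions which couple the riggings of different strings appear earlier, in type $A$, in \cite{SS}.

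\smallskip

Section 2 fixes notation and defines admissibility. Section 3 introduces the twisted fusion product. In Section 4 we describe the dual space to the algebra, its adapted basis, and the basis elements that vanish at the origin. Section 5 contains the proof of \eqref{formula}. The argument in positive characteristic is in the Appendix.

\section{Notation}

\subsection{Twisted current algebras}\label{algebras}
Let $\g=\n_-\oplus\h\oplus\n_+$ be a complex simple Lie algebra with set of nodes $I$, generators $f_i\in\n_-$ and Cartan matrix $C_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. Let $\sigma$ be an automorphism preserving this decomposition, with $\sigma^T=1$. Every automorphism of finite order preserves some triangular decomposition, and any such decomposition may be used.

Put $\epsilon=e^{2\pi\sqrt{-1}/T}$. The twisted loop algebra $\g[t^{\pm1}]^\sigma$ is spanned by the elements
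$$
f[\psi]=\sum_{u\in\Z/T}\sigma^uf\otimes\psi(\epsilon^{-u}t),\qquad f\in\g,\ \psi\in\C[t^{\pm1}],
$$
and $\g[t]^\sigma$ is its part of non-negative degree in $t$.

Choose a set $J\subset I$ of representatives of the $\sigma$-orbits, and call its elements \emph{colors}. Let $T_i$ be the order of the stabilizer of $i$ in $\Z/T$. A color $i$ is \emph{exceptional} if $i$ is adjacent to $\sigma i$, which happens only in the middle of $A_{2r}$. Other colors are \emph{ordinary}.

The Lie algebra $L=\n_-[t^{\pm1}]^\sigma$ is generated by the $f_i[t^n]$ with $i\in J$. Let $U$ be its enveloping algebra. For $\bm\in\Z_{\ge0}^J$, identified with $\sum m_i\alpha_i|_{\h^\sigma}$, let $U[\bm]$ be the part of weight $-\bm$. Subscripts, as in $L_{\ge0}$ and $U[\bm]_n$, refer to the degree in $t$.

The integers $\kappa_i$ with $f_i[t^{-\kappa_i}]\ne0$ form one class modulo $T_i$. Given such a vector $\kappa$, put $\kappa(\gamma)=\sum\kappa_i\gamma_i$, and say that an element of weight $-\gamma$ and degree $n$ has \emph{shifted degree} $n+\kappa(\gamma)$. This shift identifies $\g[t^{\pm1}]^\sigma$ with the loop algebra twisted by a diagram automorphism \cite[Ch.~8]{Kac}. In particular, the part of shifted degree zero is a simple Lie algebra $\g'$, and $\n'=\g'\cap L$ has Chevalley generators $f_i[t^{-\kappa_i}]$. We write $L=L'_{<0}\oplus\n'\oplus L'_{>0}$ according to the shifted degree.

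Regard the roots as affine functions $\xi\mapsto n+\xi(\gamma)$ on $\mathbb R^J$. The possible vectors $\kappa$ are special vertices, and they are permuted by the affine Weyl group. Hence every alcove has one of them as a vertex. \emph{We fix $\kappa$ to be a vertex of the alcove containing $(\eta,\dots,\eta)$ for small $\eta>0$.} Then
\begin{equation}\label{split}
L_{\ge0}=\n'_\sigma\oplus L'_{>0},
\end{equation}
where $\n'_\sigma\subset\n'$ corresponds to the positive roots $\alpha$ of $\g'$ with $\kappa(\alpha)\le0$. These roots form an inversion set. So we may fix a reduced word $(j_1,\dots,j_l)$ for the longest Weyl group element of $\g'$ such that they are
$$
\alpha_{j_1},\quad s_{j_1}\alpha_{j_2},\quad\dots,\quad s_{j_1}\cdots s_{j_{h-1}}\alpha_{j_h}.
$$

Let $b$ be an element of the crystal of a finite-dimensional irreducible $\g'$-module. Its \emph{string datum} $(n_1,\dots,n_l)$ is found by applying $\tilde e_{j_1}$ as often as possible, say $n_1$ times, then $\tilde e_{j_2}$, and so on \cite{Ka2,Lit}. Let $S_j$ be the action of $s_j$ on the crystal. We denote by $\cS_\sigma\subset\Z_{\ge0}^l$ the set of string data of those $b$ for which
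\begin{equation}\label{Sdef}
\tilde e_{j_k}S_{j_{k-1}}\cdots S_{j_1}b=0,\qquad 1\le k\le h.
\end{equation}
Thus $\cS_\sigma=\{0\}$ if $h=l$, and $\cS_\sigma$ is the whole string cone if $h=0$.

\subsection{Kirillov--Reshetikhin modules}
As in \cite{CM,AK}, the $\g[t]$-module $\KR_{k\omega_i}(\zeta)$ is generated by a vector $v$ of weight $k\omega_i$, killed by $\n_+[t]$ and by $(t-\zeta)\h[t]$, subject to
\begin{equation}\label{KRrel}
\bigl(f_j\otimes(t-\zeta)^n\bigr)v=0\quad(n\ge\delta_{ij}),\qquad f_i^{k+1}v=0 .
\end{equation}
It is finite-dimensional. In the module induced from $\C v$, the $\n_-[t]$-submodule generated by the left sides of \eqref{KRrel} is stable under $(\h+\n_+)[t]$. Therefore \eqref{KRrel} is also a presentation over $\n_-[t]$.

Fix $\bR=(k_p\omega_{i_p})_{p=1}^N$. The restriction to $\g[t]^\sigma$ does not distinguish $(i,\zeta)$ from $(\sigma i,\epsilon\zeta)$, so we assume $i_p\in J$.

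\subsection{Rigged configurations}
A \emph{string} $s$ consists of a color $i_s$, a length $a_s\ge1$ and a \emph{rigging}
$$
d_s=a_s\kappa_{i_s}+T_{i_s}\delta_s,\qquad\delta_s\in\Z .
$$
A \emph{rigged configuration} $\rc=(\ba,\bd)$ is a finite multiset of strings. It has weight $\bm$ if the lengths of color $i$ add up to $m_i$. For $i,j\in I$ put
$$
c(i,a;j,a')=\begin{cases}2\min(a,a'),&i=j,\\-\min(|C_{ij}|a',|C_{ji}|a),&i\ne j,\end{cases}
$$
and let $B(i,a;j,a')=\sum_{u\in\Z/T}c(i,a;\sigma^uj,a')$. This integer is divisible by $T_i$ and by $T_j$. With $B_{ss'}=B(i_s,a_s;i_{s'},a_{s'})$, the cocharge and the coriggings are
\begin{equation}\label{cc}
\mathrm{cc}(\rc)=\sum_sd_s+\sum_{s<s'}B_{ss'},\qquad
d_s^*=T_{i_s}\sum_{p:\,i_p=i_s}\min(a_s,k_p)-\sum_{s'\ne s}B_{ss'}-d_s .
\end{equation}
Then $\rc^*=(\ba,\bd^*)$ is a rigged configuration for $\sigma^{-1}$, which has its own choice of $\kappa$.

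\subsection{Admissibility}
Let $i$ be a color such that $\delta_s\ge0$ for all strings of color $i$. We define a number $\varepsilon_i(\rc)$ and a rigged configuration $E_i\rc$. With $s$ running over the strings of color $i$, put
$$
K(a)=\min\Bigl(a,\ \min_s\bigl(\delta_s+(a-a_s)_+\bigr)\Bigr),\qquad w_a=K(a)-K(a-1),
$$
where $x_+=\max(x,0)$. Let $\rho_s=\delta_s-K(a_s)$, and call $s$ \emph{tight} if $\rho_s=0$. The following properties hold, and they characterize $K$:
\begin{itemize}
\item $K(0)=0$, all $w_a\in\{0,1\}$, and all $\rho_s\ge0$;
\item each maximal run of zeros in $w_1w_2\cdots$ ends at the length of a tight string.
\end{itemize}

If $i$ is ordinary, let $Z$ be the set of positions of the zeros. If $i$ is exceptional, first cancel adjacent pairs $10$ as long as possible, and let $Z$ be the set of positions of the surviving zeros. Put $\varepsilon_i(\rc)=|Z|$. Then $E_i\rc$ is obtained in two steps.
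\begin{enumerate}
\item For each maximal interval $(a',a]$ of $Z$, shorten one tight string of length $a$ to length $a'$, keeping its $\delta$. Delete it if $a'=0$.
\item For every resulting string $s$, of any color, increase $\delta_s$ by
$$
T_{i_s}^{-1}\sum_{(a',a]}\bigl(B(i,a;i_s,a_s)-B(i,a';i_s,a_s)\bigr).
$$
\end{enumerate}
Call $\rc$ \emph{highest} if all $\varepsilon_i(\rc)$ are defined and equal to zero. Explicitly, this means $\delta_s\ge a_s$ for ordinary colors and $2\delta_s\ge a_s$ for an exceptional color.

\begin{defn}\label{admissible}
Put $\rc_0=\rc$ and $\rc_k=E_{j_k}\rc_{k-1}$. We call $\rc$ \emph{$\sigma$-admissible} if $\rc_1,\dots,\rc_l$ are defined, $\rc_l$ is highest, and $\bigl(\varepsilon_{j_k}(\rc_{k-1})\bigr)_{k=1}^l\in\cS_\sigma$.
\end{defn}

Theorem \ref{origin} will show that this notion is independent of the choices made.

\begin{lemma}\label{inj}
The pair $(\varepsilon_i(\rc),E_i\rc)$ determines $\rc$.
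\end{lemma}
\begin{proof}
It suffices to recover $Z$, for then both steps can be undone. Put $z(a)=|Z\cap[1,a]|$, and let $(a'_s,\delta'_s)$ be the strings of color $i$ in $E_i\rc$.

If $i$ is ordinary, then $\delta'_s-a'_s=\rho_s+z(a'_s)$. Each interval $(a',a]$ has either $a'=0$ or a shortened string of length $a'$, for which $\rho_s=0$. Hence
$$
z(a)=\min\Bigl(|Z|,\ a,\ \min_s\bigl(\delta'_s-a'_s+(a-a'_s)_+\bigr)\Bigr).
$$
If $i$ is exceptional, then $\delta'_s=\rho_s+(K+z)(a'_s)$, and $K+z$ has the two characterizing properties for $E_i\rc$. So the word of $E_i\rc$ arises by changing the zeros in $Z$ into ones, and $Z$ consists of its first $|Z|$ surviving ones.
\end{proof}

\section{The twisted fusion product and matrix elements}

\subsection{The graded tensor product}
Let $\zeta_1,\dots,\zeta_N\in\C^*$ have distinct $T$-th powers. Put $W=\bigotimes_p\KR_{k_p\omega_{i_p}}(\zeta_p)$, and let $v$ be the product of the generators. Let $\Theta=\prod_p(t^T-\zeta_p^T)$. For large $n$ the action of $L_{\ge0}$ on $W$ factors through
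\begin{equation}\label{CRT}
L_{\ge0}/\Theta^nL_{\ge0}\simeq\bigoplus_p\n_-[t]/(t-\zeta_p)^n .
\end{equation}
Hence $W=U(L_{\ge0})/\Ann v$. Since $(\h+\n_+)[t]^\sigma$ acts on $v$ by scalars,
$$
U(\g[t]^\sigma)_{\le n}\,v=U(L_{\ge0})_{\le n}\,v .
$$
The associated graded module $\Gr W$ of this filtration is the twisted fusion product. Its graded multiplicities are the polynomials $M^\sigma_{\lambda,\bR}(q)$.

\subsection{Matrix elements}
By the PBW theorem, $W^*$ is the space of linear forms on $U$ that vanish on $L_{<0}U+U\Ann v$. The multiplicity space of $V_\lambda$ is the part of weight $\lambda$ in $W/\n_-^\sigma W$. Its dual consists of those forms in $W^*$ that are supported on $U[\bm]$ and vanish on $L_{\le0}U$, where
\begin{equation}\label{weight}
\lambda=\sum_pk_p\omega_{i_p}-\sum_{i\in J}m_i\alpha_i\quad\text{on }\h^\sigma .
\end{equation}

A form $\xi$ on $U[\bm]$ is determined by the series $\xi\bigl(f_{i_1}(x_1)\cdots f_{i_n}(x_n)\bigr)$, where $f(x)=\sum_kf[t^k]x^{-k}$. These currents satisfy
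\begin{equation}\label{OPE}
(\sigma f)(\epsilon x)=f(x),\qquad
[f(x),f'(y)]=\sum_{u\in\Z/T}\ \sum_{k\in\Z}(\epsilon^uy/x)^k\,[f,\sigma^uf'](x).
\end{equation}
We say that a rational function \emph{represents} $\xi$ if, for every ordering of the currents, the series is its expansion in the region $|x_1|\gg\dots\gg|x_n|\gg1$.

\section{The dual space to the algebra}

Take variables $x_1,\dots,x_n$ with colors $i_1,\dots,i_n$, of which $m_i$ are equal to $i$. We say that $x_k$ \emph{passes through} the points $(\sigma^ui_k,\epsilon^ux_k)$ of $I\times\C^*$. Let $D$ be the product of the factors $x_k-\epsilon^ux_{k'}$ over all $k<k'$ and $u$ such that $i_k$ is adjacent to $\sigma^ui_{k'}$.

Define $\cU[\bm]$ to be the space of rational functions $g$ with these properties.
\begin{enumerate}
\item[(U1)] $g$ is symmetric in the variables of each color, and $x_k^{-\kappa_{i_k}}g$ depends on $x_k$ only through $X_k=x_k^{T_{i_k}}$.
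\item[(U2)] $Dg$ is a Laurent polynomial.
\item[(U3)] For adjacent $i,j\in I$ and any $w\in\C^*$, $Dg$ vanishes when $1-C_{ij}$ variables pass through $(i,w)$ and another passes through $(j,w)$.
\end{enumerate}

\begin{lemma}\label{rational}
Let $0\ne\Pi_i\in\C[t^{T_i}]$. Suppose that a form $\xi$ on $U[\bm]$ vanishes on $U[\gamma]_{-k}U$ and on $Uf_i[t^k\Pi_i]$, for all $\gamma$ and $i$ and all large $k$. Then $\xi$ is represented by $g/\prod_k\Pi_{i_k}(x_k)$ for some $g\in\cU[\bm]$.
\end{lemma}
\begin{proof}
Multiply the series of $\xi$ by $D\prod\Pi_{i_k}(x_k)$. By \eqref{OPE}, the result does not depend on the ordering. Moving a current to the left end bounds the powers of its variable from above, and moving it to the right end bounds them from below. So the result is a Laurent polynomial.

The series itself is a monomial times a power series in $x_2/x_1,\dots,x_n/x_{n-1}$ and $1/x_n$. Such series form a domain, so it is the expansion of the quotient. Finally, by \eqref{OPE}, the value in (U3) is an iterated residue that yields the current of $(\operatorname{ad}f_i)^{1-C_{ij}}f_j=0$.
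\end{proof}

For $\gamma\le\bm$, multiply a set of variables of weight $\gamma$ by a parameter. Let $\ord_\gamma g$ and $\deg_\gamma g$ be the order at $0$ and the degree at $\infty$ in this parameter. If $g\in\cU[\bm]$ represents $\xi$, then
\begin{equation}\label{orders}
\begin{aligned}
\ord_\gamma g>-k&\iff\xi(U\cdot U[\gamma]_{\ge k})=0,\\
\deg_\gamma g<-k&\iff\xi(U[\gamma]_{\le k}\cdot U)=0 .
\end{aligned}
\end{equation}

Let $z_1,\dots,z_N$ be indeterminates. We denote by $\cU_\bR[\bm]\subset\cU[\bm]\otimes\C[z^{\pm1}]$ the subspace defined by the further condition
\begin{enumerate}
\item[(U4)] $g$ vanishes when $k_p+1$ variables of color $i_p$ are equal to $z_p$.
\end{enumerate}
For empty $\bR$ this is $\cU[\bm]$.

\subsection{Filtration of the dual space}
A \emph{chart} is a finite ordered set of indices $s$ with colors $i_s$, at least $m_i$ of them of color $i$, together with variables $A_s,y_s$. For $\ba=(a_s)$ of weight $\bm$, let $g_\ba$ be the result of setting $a_s$ variables of color $i_s$ equal to $y_s$, for each $s$. Put
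\begin{equation}\label{hat}
\hat g=\sum_\ba g_\ba\prod_s\frac{A_s^{a_s}}{a_s!}.
\end{equation}
The map $g\mapsto\hat g$ turns the shuffle product of functions into the ordinary product.

The \emph{shape} of $g\ne0$ is the lexicographically largest $\ba$ with $g_\ba\ne0$. It is a partition in each color. Put $Y_s=y_s^{T_{i_s}}$ and
$$
h_\ba=\prod_{s<s'}\prod_{u\in\Z/T}(y_s-\epsilon^uy_{s'})^{c(i_s,a_s;\sigma^ui_{s'},a_{s'})},\qquad
\phi_\ba=\prod_{s,p:\,i_p=i_s}\bigl(Y_s-z_p^{T_{i_s}}\bigr)^{(a_s-k_p)_+}.
$$
Strings of equal color and length form a \emph{group}. For a rigged configuration $(\ba,\bd)$, let $\mathsf m_\bd$ be the orbit sum of $y^\bd$ under permutations within the groups.

\begin{lemma}\label{divis}
Let $g\in\cU_\bR[\bm]$.
\begin{enumerate}
\item[(a)] For every $\ba$, the order of $g_\ba$ along $y_s=\epsilon^uy_{s'}$ is at least
$$\min\bigl(0,c(i_s,a_s;\sigma^ui_{s'},a_{s'})\bigr).$$
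If $i_s=i_p$, its order along $y_s=z_p$ is at least $(a_s-k_p)_+$.
\item[(b)] If $\ba$ is the shape of $g$, then $g_\ba=h_\ba\phi_\ba\bar g$, where $\bar g$ is a linear combination of the products $\mathsf m_\bd z^\be$.
\end{enumerate}
Both statements also hold if $z$ is replaced by $\zeta$ throughout.
\end{lemma}
\begin{proof}
(a) Suppose that a polynomial vanishes whenever $k+1$ of $a$ given variables equal $w$. Then each of its monomials in the differences $x-w$ involves at least $a-k$ of those variables. When they are all set to $y$, it therefore becomes divisible by $(y-w)^{a-k}$. With (U4), this gives the second bound.

Now put $i=i_s$ and $j=\sigma^ui_{s'}\ne i$, and evaluate only the string $s$. By (U3) and the same remark, the pole in each variable of $s'$ has order at most $|C_{ij}|$. So the pole of $g_\ba$ has order at most $|C_{ij}|a_{s'}$. By symmetry, its order is also at most $|C_{ji}|a_s$.

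(b) This is the usual argument \cite{SF,AK}. Let $s,s'$ have the same color and $a_s\ge a_{s'}$. Evaluate all strings except $s'$, and let $x$ be a variable of $s'$. The result vanishes at $x=y_s$, because this evaluation is lexicographically larger than $\ba$. Differentiate that identity in $y_s$. By symmetry, the $x$-derivative vanishes there too. Thus $g_\ba$ has a zero of order at least $2a_{s'}$ along $y_s=y_{s'}$. Now use (a) and (U1).
\end{proof}

To construct lifts we use level-one modules, in the spirit of \cite{Geo}. Given $\ba$, arrange the variables in \emph{columns}: column $(i,a)$ has one variable for each string of color $i$ and length at least $a$. For each column choose a symmetric Laurent polynomial $\psi_{i,a}$ in its variables $X$. Put
\begin{equation}\label{lift}
g_\psi=\Sym\Bigl(\prod_{i,a}\psi_{i,a}\prod_kx_k^{\kappa_{i_k}}
\prod_{x,x'}\prod_{u\in\Z/T}(x-\epsilon^ux')^{\Delta c(i,a;\sigma^uj,a')}\Bigr).
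\end{equation}
Here each pair of variables is taken once, $x$ and $x'$ lie in columns $(i,a)$ and $(j,a')$, and $\Delta c$ is the mixed backward difference of $c$ in $a$ and $a'$.

\begin{lemma}\label{lifts}
For every $(\ba,\bd)$ there is $g\in\cU_\bR[\bm]$ of shape $\ba$ with $\bar g=\mathsf m_\bd$, which is polynomial in $z$ and homogeneous in $(x,z)$. Moreover, every element of $\cU[\bm]$ represents a form on $U[\bm]$.
\end{lemma}
\begin{proof}
Functions that represent forms are closed under the shuffle product, by the coproduct of $U$. They are also closed under multiplication by power sums in the variables $X$ of one color, by the adjoint action of $\h[t^{\pm1}]^\sigma$.

Let $\g$ be simply laced. Then $g_\psi$ is a shuffle product with one factor for each $a$. Up to a symmetric Laurent polynomial, that factor is
$$
\prod_{x,x'}\prod_u(x-\epsilon^ux')^{(\alpha_i,\sigma^u\alpha_j)} .
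$$
Up to a monomial, this is the matrix element of the currents between two Heisenberg vacuum vectors in the level-one vertex operator representation, twisted or not \cite{FK,Lep}; see \cite[\S4.2]{BK} for the formula.

If $\g$ has lacing number $\tau>1$, then $\sigma$ acts by a torus element. Embed $\g$ in its simply-laced unfolding, where each short $f_i$ is a sum of $\tau$ generators, one on each branch. Place a long column $(i,a)$ in factor $a$. Place a short one in factor $\lceil a/\tau\rceil$, on branch $a\bmod\tau$. Then $g_\psi$ is the restriction of a product of the previous kind.

In both cases $g_\psi$ represents a form, so it satisfies (U3) and lies in $\cU[\bm]$. Two variables of one column cannot coincide, so each column contributes a squarefree monomial in $A$ to \eqref{hat}. Multiplying the leading monomials shows that $g_\psi$ has shape $\ba$. Its leading coefficient is a non-zero multiple of $h_\ba\prod y_s^{a_s\kappa_{i_s}}\prod\psi_{i,a}$, where $\psi_{i,a}$ is evaluated on the strings of length at least $a$. Differences of power sums of consecutive columns are the power sums of the groups. So linear combinations of these products give every $\mathsf m_\bd$.

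Next, whenever $a>k_p$, multiply $\psi_{i_p,a}$ by $\prod(X-z_p^{T_{i_p}})$. This produces $\phi_\ba$. It also gives (U4): among $k_p+1$ variables of color $i_p$, either two share a column or one lies in a column with $a>k_p$.

By Lemma \ref{divis}(b) and induction on the shape, the $g_\psi$ span $\cU[\bm]$. This proves the last assertion.
\end{proof}

\subsection{An adapted basis}\label{adapted}
Assign weights in a lexicographically ordered group $\Z^k$ to the variables $A,y,z$ of a chart. The associated \emph{monomial valuation} $\nu$ sends a Laurent polynomial to the least weight of its monomials, and it extends to fractions. We write $\nu(g)=\nu(\hat g)$. A basis is \emph{adapted} to $\nu$ if $\nu(g)$ is always the least value of $\nu$ on the basis elements that occur in $g$.

\begin{thm}\label{basis}
The space $\cU_\bR[\bm]$ has a basis that is adapted to all monomial valuations of all charts.
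\end{thm}

The proof is in the Appendix. We shall use two kinds of valuations.

First, take a chart with $2m_i$ indices of color $i$. On half of the indices of each color, give $y_s$ a weight $k>0$ and $A_s$ a weight $e_{i_s}$. Give all other variables weight zero. Then
\begin{equation}\label{slope}
\nu(g)=\min_{\gamma\le\bm}\bigl(k\ord_\gamma g+e(\gamma)\bigr).
\end{equation}
Indeed, the squarefree terms of \eqref{hat} attain this value, and identifying variables cannot lower an order. Thus the condition that $\ord_\gamma g>0$ for all $\gamma\ne0$ is a bound on a monomial valuation: take $k=n$ and $e_i=-1$. The same is true of the conditions $\ord_\gamma g\ge e(\gamma)$, and of their analogues at infinity.

Second, a \emph{shape valuation} records the shape $\ba$, and then the leading monomial of $g_\ba$ for some monomial order on $(y,z)$. Two functions with the same value have a linear combination with a larger value. So a shape valuation takes distinct values on an adapted basis. This gives a comparison principle.
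\begin{itemize}
\item[(C)] If two bases of a space are adapted both to a shape valuation $\nu_0$ and to $\nu$, then elements with equal $\nu_0$ have equal $\nu$.
\end{itemize}
Indeed, each of the two elements occurs in the expansion of the other.

The lifts of Lemma \ref{lifts}, multiplied by monomials $z^\be$, form a basis adapted to all shape valuations. By (C), we can label the basis of Theorem \ref{basis} as $\vartheta_{\rc,\be}$, in such a way that $\vartheta_{\rc,\be}$ has shape $\ba$ and $\bar\vartheta_{\rc,\be}$ has the same Newton polytope as $\mathsf m_\bd z^\be$. Each vertex of a Newton polytope is the leading exponent for some monomial order. Hence:
\begin{itemize}
\item[(V)] If $g$ has shape $\ba$ and $(\bd,\be)$ is a vertex of the Newton polytope of $\bar g$, then $\vartheta_{\rc,\be}$ occurs in $g$. Consequently $\nu(\vartheta_{\rc,\be})\ge\nu(g)$ for every monomial valuation $\nu$.
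\end{itemize}
We write $\vartheta_\rc=\vartheta_{\rc,0}$, and we write $\theta_\rc$ when $\bR$ is empty. By (V) and Lemma \ref{lifts}, $\vartheta_\rc$ is polynomial in $z$ and homogeneous in $(x,z)$.

\subsection{The condition at the origin}
Let $\cU=\bigoplus_\bm\cU[\bm]$. Define $\cU^+\subset\cU$ by the conditions $\ord_\gamma g\ge\kappa(\gamma)$ for all $\gamma$. Define $\cU^{(i)}\supset\cU^+$ by the same conditions for the multiples $\gamma$ of $\alpha_i$ only. Each of these spaces is spanned by the $\theta_\rc$ it contains.

On $\cU^{(i)}$ put $\partial_ig=(x^{-\kappa_i}g)|_{x=0}$, where $x$ has color $i$. This operator is the transpose of right multiplication by $f_i[t^{-\kappa_i}]$. It is a derivation of the shuffle product, and it preserves $\cU^{(i)}$ and $\cU^+$. Let $\varepsilon_i(g)$ be the largest $k$ with $\partial_i^kg\ne0$, and put $\partial_i^{\max}g=\partial_i^{\varepsilon_i(g)}g$.

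No root vector of weight $-2\alpha_i$ has shifted degree zero. By the PBW theorem, the part of $g\in\cU^{(i)}$ of order $k\kappa_i$ in $k$ variables of color $i$ is therefore $\prod x^{\kappa_i}\cdot\partial_i^kg$. Add an index $0$ of color $i$ to a chart, substitute $A_0=y_0^{-\kappa_i}A'$, and set $y_0=0$. Then $\hat g$ becomes
$$
\sum_k\widehat{\partial_i^kg}\;A'^k/k!\,.
$$
Hence, for each monomial valuation $\nu$, the map
\begin{equation}\label{composite}
g\longmapsto\bigl(-\varepsilon_i(g),\ \nu(\partial_i^{\max}g)\bigr)
\end{equation}
is the restriction to $\cU^{(i)}$ of a monomial valuation.

\begin{lemma}\label{crystal}
We have $\theta_\rc\in\cU^{(i)}$ if and only if $\delta_s\ge0$ for all strings of color $i$. In that case $\varepsilon_i(\theta_\rc)=\varepsilon_i(\rc)$, and every monomial valuation takes the same value on $\partial_i^{\max}\theta_\rc$ as on $\theta_{E_i\rc}$.
\end{lemma}
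\begin{proof}
The condition $\delta_s\ge0$ is necessary, as one sees by letting $y_s\to0$ in the leading coefficient. Assume that it holds. Let $\nu_0$ be the shape valuation for the lexicographic order in which later indices, and hence shorter strings, dominate.

\emph{Step 1: a lift.} Form $g_\rc$ by \eqref{lift}. Take $\psi_{i,a}$ to be the monomial symmetric function with an exponent $w_a+\rho_s$ for each string $s$ of length $a$, and an exponent $w_a$ for each longer string. In the other colors, take a linear combination that gives the required orbit sum. In the leading monomial, a string $s$ of color $i$ receives the exponent $K(a_s)+\rho_s=\delta_s$. So $\nu_0(g_\rc)=\nu_0(\theta_\rc)$.

The $g_\rc$ lie in $\cU^{(i)}$, and hence so do the $\theta_\rc$, by (V). In each shape and degree, the $\bar g_\rc$ are triangular with respect to the orbit sums. Thus the $g_\rc$ form a basis of $\cU^{(i)}$.

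\emph{Step 2: ordinary $i$.} The derivation $\partial_i$ kills a column with $w_a=1$. A column with $w_a=0$ has a zero exponent, and $\partial_i$ deletes one variable together with that exponent. This multiplies each remaining variable $x'$ by $x'^{\,\sum_u\Delta c}$, up to a constant. In particular, $\partial_i$ cannot act on the same column again. So $\varepsilon_i(g_\rc)=|Z|$, and $\partial_i^{\max}$ removes one variable from each column in $Z$.

For a maximal interval $(a',a]$ of $Z$, we may regard the removed exponent in column $a$ as that of a tight string. In the earlier columns of the interval, we regard it as that of a longer string. This is step (1) in the definition of $E_i$. The new monomial factors give step (2). Hence
\begin{equation}\label{step}
\varepsilon_i(g_\rc)=\varepsilon_i(\rc),\qquad \nu_0(\partial_i^{\max}g_\rc)=\nu_0(\theta_{E_i\rc}).
\end{equation}

\emph{Step 3: exceptional $i$.} Here $\g$ is simply laced, and each term of $g_\rc$ is a shuffle product of factors $G_a$. Consider a cancelled pair $a<a'$, with $w_a=1$ and $w_{a'}=0$. Deleting a variable now multiplies its column by the first power of $\prod X$. So $G_a=\partial_i\tilde G_a$, where $\tilde G_a\in\cU^{(i)}$ is a factor of the same kind with one more variable. For each cancelled pair, replace
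$$
G_aG_{a'}\quad\text{by}\quad G_aG_{a'}-\tilde G_a\,\partial_iG_{a'} .
$$
The new expression is killed by $\partial_i$. Its leading coefficient is unchanged, because the second term has smaller shape. Now $\partial_i$ acts only on the columns in $Z$, and \eqref{step} follows as in Step 2.

\emph{Step 4: comparison.} By \eqref{step} and Lemma \ref{inj}, the valuation \eqref{composite} with $\nu=\nu_0$ takes distinct values on the $g_\rc$. So they are adapted to it. By (C), the equalities \eqref{step} also hold for $\theta_\rc$.

Fix $k$, and let $\nu$ in \eqref{composite} be arbitrary. We find that the $\partial_i^k\theta_\rc$ with $\varepsilon_i(\rc)=k$ form a basis of $\partial_i^k(\ker\partial_i^{k+1})$ that is adapted to all $\nu$. This space equals $\ker\partial_i$, as one sees by multiplying by the $k$-th shuffle power of $x^{\kappa_i}$. The $\theta_\rc$ with $\varepsilon_i(\rc)=0$ form another such basis. Apply (C) once more.
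\end{proof}

\begin{thm}\label{origin}
We have $\ord_\gamma\theta_\rc>0$ for all $\gamma\ne0$ if and only if $\rc$ is $\sigma$-admissible.
\end{thm}
\begin{proof}
By Lemmas \ref{rational} and \ref{lifts} and by \eqref{orders}, $\cU^+$ is the graded dual of $U/UL'_{>0}$. Therefore, as a module over $\n'$,
\begin{equation}\label{cofree}
\cU^+\simeq\cU^{++}\otimes U(\n')^*,\qquad\text{where }\ \cU^{++}=\cU^+\cap\bigcap_i\ker\partial_i .
\end{equation}
By \eqref{split}, the functions with all $\ord_\gamma>0$ are the $\n'_\sigma$-invariants in $\cU^+$. They are spanned by the $\theta_\rc$ that they contain.

We first show that $\theta_\rc\in\cU^{++}$ exactly when $\rc$ is highest. By Lemma \ref{crystal} and (V), it is enough to lift a highest $\rc$ to $\cU^+$. We can do so by \eqref{lift}, with polynomials $\psi_{i,a}$ that are divisible by $\prod X$, except in the even columns of an exceptional color. If there is no exceptional color, then each level-one factor satisfies
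$$
\ord_\gamma-\kappa(\gamma)\ge\tfrac12\sum_u(\gamma,\sigma^u\gamma)\ge0,
$$
computed in the unfolding if $\g$ is not simply laced. If there is one, put $n_j=\gamma_j-\gamma_{j-1}$ for $1\le j\le r$, with $\gamma_0=0$. The lower bound is then $\frac T4\sum_jn_j(n_j\pm1)\ge0$, with the plus sign for odd columns. So the lift lies in $\cU^+$.

Next, $U(\n')^*$ is the union of the finite-dimensional irreducible $\g'$-modules, with the $\partial_i$ acting as raising operators. We use two properties of their upper global bases \cite{Ka1,Ka2}.
\begin{itemize}
\item The highest non-vanishing divided power of a Chevalley generator maps a basis vector to a basis vector, as prescribed by the crystal.
\item Maximal raising along $(j_1,\dots,j_l)$ ends at the highest weight vector, so basis vectors have distinct string data.
\end{itemize}
By the first property, $\ker\partial_j$ is spanned by basis vectors, and a lift of $s_j$ acts on these as $S_j$, up to sign. Conjugating the root vectors of $\n'_\sigma$ one at a time, we see that its invariants are spanned by the basis vectors satisfying \eqref{Sdef}. By the second property and \eqref{cofree}, applying $\partial_{j_1}^{\max},\dots,\partial_{j_l}^{\max}$ to a non-zero $\n'_\sigma$-invariant in $\cU^+$ gives a sequence of exponents in $\cS_\sigma$ and ends in $\cU^{++}$.

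Now let $\theta_\rc$ be invariant. By \eqref{composite}, if two elements of $\cU^+$ have the same monomial valuations, then so do their images under $\partial_i^{\max}$. So Lemma \ref{crystal} can be iterated, and it shows that $\rc$ is admissible.

By Lemma \ref{inj}, the admissible configurations inject into $\cS_\sigma\times\{\text{highest configurations}\}$. On those with $\theta_\rc$ invariant, this map preserves the weight and the shifted degree. In each weight and degree, \eqref{cofree} shows that the target is finite and that its cardinality is the dimension of the invariants. So the invariant $\theta_\rc$ already fill the target, and there are no other admissible configurations.
\end{proof}

\section{The dual space to the fusion product of KR-modules}

\subsection{The dual space of functions}
Put $\Pi_i(x)=\prod_{p:\,i_p=i}(x^{T_i}-z_p^{T_i})$ and $\Phi=\prod_k\Pi_{i_k}(x_k)$.

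\begin{lemma}\label{dual}
Set $z=\zeta$. The dual of the weight space \eqref{weight} of $W$ consists of the functions $G=g/\Phi$ such that $g\in\cU[\bm]$ satisfies {\rm(U4)} and
$$
\ord_\gamma G>0,\qquad\deg_\gamma G\le0\qquad(0\ne\gamma\le\bm).
$$
The dual $\mathcal C_{\lambda,\bR}$ of the multiplicity space is the subspace on which $\deg_\gamma G<0$ for all $\gamma\ne0$.
\end{lemma}
\begin{proof}
We have $f_i[t^k\Pi_i]v=0$ for $k\ge0$. So Lemma \ref{rational} represents each element of $W^*$ by some $g/\Phi$. Conversely, every $g/\Phi$ represents a form on $U$: expand $1/\Phi$ at infinity and apply Lemma \ref{lifts} degree by degree. By the second line of \eqref{orders}, which also holds for $G$, the degree conditions express vanishing on $L_{<0}U$ and on $L_{\le0}U$.

It remains to treat $U\Ann v$. Let $\iota$ be the endomorphism $f_i[\psi]\mapsto f_i[\Theta^n\psi]$ of $L$, with $n$ large. Then $\iota(L_{\ge0})$ kills $W$, and it contains $\Theta^{n'}L_{\ge0}$ for some $n'$. Choose $e_p\in\C[t]$ that agrees to high order with $1$ at $\zeta_p$, and with $0$ at the origin and at the other roots of $\Theta$. By \eqref{CRT} and \eqref{KRrel}, $\Ann v$ is generated by
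$$
\iota(L_{\ge0}),\qquad f_j[e_p(t-\zeta_p)^k]\quad(j\in I,\ k\ge\delta_{j,i_p}),\qquad f_{i_p}[e_p]^{k_p+1}.
$$
Applying $\iota$ to the rightmost currents multiplies $G$ by $\Theta^n$ in their variables. This cancels their factors in $\Phi$ and does not change orders at $0$. By \eqref{orders}, vanishing on $U\iota(L_{\ge0})$ is therefore equivalent to $\ord_\gamma G>0$ for all $\gamma\ne0$.

The other generators act by residues at $(j,\zeta_p)$. The second family gives zero, because $G$ has at most a simple pole there, and none unless $j=i_p$. The last generator gives a non-zero multiple of the value of $g$ in (U4).
\end{proof}

\subsection{Filtration of the space of matrix elements}
The next theorem identifies the image of each evaluation map. For $\sigma=1$ it is the surjectivity statement discussed in \cite{AK}.

\begin{thm}\label{surj}
Let $\rc$ run over the $\sigma$-admissible configurations of weight $\bm$ for which $\rc^*$ is $\sigma^{-1}$-admissible. Then the functions $G_\rc=\vartheta_\rc/\Phi$, evaluated at $z=\zeta$, form a basis of $\mathcal C_{\lambda,\bR}$.
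\end{thm}
\begin{proof}
Let $\Phi_0$ be the monomial $\Phi|_{z=0}$. The map $g\mapsto g^*=(g/\Phi_0)(x^{-1})$ takes $\cU[\bm]$ to the corresponding space for $\sigma^{-1}$. It turns the condition $\deg_\gamma(g/\Phi)<0$ into $\ord_\gamma g^*>0$. By \eqref{cc}, it sends a leading coefficient $h_\ba\phi_\ba y^\bd$ to a non-zero multiple of
\begin{equation}\label{flip}
h_\ba\,y^{\bd^*}\prod_{s,p:\,i_p=i_s}\bigl(1-z_p^{T_{i_s}}Y_s\bigr)^{(a_s-k_p)_+},
\end{equation}
where $h_\ba$ is now formed for $\sigma^{-1}$.

\emph{The $G_\rc$ lie in $\mathcal C_{\lambda,\bR}$.} Let $g=\theta_\rc\,\Phi/\Phi|_{x=0}$. It satisfies (U4), and by Theorem \ref{origin} it satisfies the condition at $0$. We have
$$
\bar g=\pm z^{\be}\,\bar\theta_\rc\prod_{s,p:\,i_p=i_s}\bigl(1-Y_s/z_p^{T_{i_s}}\bigr)^{\min(a_s,k_p)}
$$
for some $\be$. So $(\bd,0)$ is a vertex for $z^{-\be}g$. By (V), $\vartheta_\rc$ satisfies the condition at $0$.

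Next let $g=\Phi\cdot\theta_{\rc^*}(x^{-1})$, with $\theta_{\rc^*}$ taken for $\sigma^{-1}$. It satisfies (U4) and the condition at $\infty$. It is polynomial in $z$, and the part of $\bar g$ free of $z$ has $\bd$ as a vertex. By (V), $\vartheta_\rc$ satisfies the condition at $\infty$. Both conditions persist at $z=\zeta$.

\emph{Independence.} The leading coefficients $h_\ba\phi_\ba\bar\vartheta_\rc$ show that the $\vartheta_\rc$ are linearly independent at every $z\in\C^N$, because $\bar\vartheta_\rc$ does not involve $z$.

\emph{Spanning.} Fix $\ba$. Let $\mathcal I$ be the space of all $g_\ba/h_\ba$, where $g\in\cU[\bm]$ has shape at most $\ba$ and satisfies the condition at $0$. It is spanned by certain $\bar\theta_\rc$, and each of these is homogeneous in every group of variables. Multiplying $g$ by a power sum shows that $\mathcal I$ is stable under $\sum_{i_s=i}a_sY_s^k$ for $k\ge1$. By homogeneity, it is stable under the power sums of each group separately. So $\mathcal I$ is a graded module over the polynomials in $Y$ that are symmetric in each group.

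Now let $g/\Phi\in\mathcal C_{\lambda,\bR}$ have shape $\ba$. By Lemma \ref{divis}, $g_\ba=h_\ba\phi_\ba F$ for a Laurent polynomial $F$, and $\phi_\ba F\in\mathcal I$. The constant term of $\phi_\ba$ is non-zero, since $\zeta_p\ne0$. Induction on the lowest homogeneous component gives $F\in\mathcal I$. By (V) and Theorem \ref{origin}, each vertex $\bd$ of the Newton polytope of $F$ gives a $\sigma$-admissible $\rc$. The same argument for $g^*$, using \eqref{flip}, shows that $\rc^*$ is $\sigma^{-1}$-admissible.

Subtracting a multiple of $\vartheta_\rc$ removes that vertex without enlarging the polytope. After finitely many steps the shape drops, and we conclude by induction.
\end{proof}

\subsection{Character of the fusion product}

\begin{thm}\label{main}
Let $\sigma$ be any automorphism of finite order of $\g$, as in Section \ref{algebras}. Let $\bR$ be any collection of KR-modules, placed at non-zero points with distinct $T$-th powers. Let $\lambda$ and $\bm$ be related by \eqref{weight}. Then
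$$
M^\sigma_{\lambda,\bR}(q)=\sum_\rc q^{\,\mathrm{cc}(\rc^*)},
$$
where $\rc$ runs over the $\sigma$-admissible rigged configurations of weight $\bm$ for which $\rc^*$ is $\sigma^{-1}$-admissible. Moreover, the graded $\g[t]^\sigma$-module $\Gr W$ does not depend on the points.
\end{thm}
\begin{proof}
A function $G$ annihilates $U(L_{\ge0})_{<k}\,v$ exactly when $\deg_\bm G\le-k$. So the dual of the associated graded space is spanned by the top homogeneous parts at infinity.

Since $\vartheta_\rc$ is homogeneous in $(x,z)$ and polynomial in $z$, the top part of $G_\rc|_{z=\zeta}$ is $G_\rc|_{z=0}$. These top parts are linearly independent, so they form a basis of the dual of the graded multiplicity space. The degree of $G_\rc|_{z=0}$ can be read from its leading coefficient. It is
$$
\sum_{s<s'}B_{ss'}+\sum_s\Bigl(d_s-T_{i_s}\sum_{p:\,i_p=i_s}\min(a_s,k_p)\Bigr)=-\mathrm{cc}(\rc^*).
$$
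This proves the formula.

The proof of Theorem \ref{surj} applies equally to the weak condition $\deg_\gamma G\le0$. One only replaces admissibility of $\rc^*$ by the requirement that all $\ord_\gamma\theta_{\rc^*}\ge0$. Thus $(\Gr W)^*\subset U(L_{\ge0})^*$ is spanned by a set of functions $G_\rc|_{z=0}$ that does not depend on $\zeta$. So the annihilator in $U(L_{\ge0})$ of the generator of $\Gr W$ is independent of $\zeta$. The algebra $(\h+\n_+)[t]^\sigma$ acts on that generator through its $\h^\sigma$-weight. The last assertion now follows from the PBW theorem.
\end{proof}

\begin{cor}
Let $\sigma$ be a diagram automorphism of order $T\ge1$. Put $\chi_a^{(i)}=1$ if $i$ is exceptional and $a$ is odd, and $\chi^{(i)}_a=0$ otherwise. Then
$$
M^\sigma_{\lambda,\bR}(q)=\sum_{\sum_aam_a^{(i)}=m_i}q^{Q}\prod_{m_a^{(i)}>0}\begin{bmatrix}P_a^{(i)}+m_a^{(i)}\\ m_a^{(i)}\end{bmatrix}_{q^{T_i}},
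$$
where a factor with $P_a^{(i)}<0$ is zero, and
\begin{align*}
P_a^{(i)}&=\sum_{p:\,i_p=i}\min(a,k_p)-T_i^{-1}\sum_{j,a'}B(i,a;j,a')\,m_{a'}^{(j)}-\chi_a^{(i)},\\
2Q&=\sum_{i,a,j,a'}B(i,a;j,a')\,m_a^{(i)}m_{a'}^{(j)}+\sum_{i,a}\chi_a^{(i)}m_a^{(i)} .
\end{align*}
\end{cor}
\begin{proof}
Take $\kappa=0$. Then $h=l$, so admissible means highest. Each $\delta_s$ is then free to take $P_{a_s}^{(i_s)}+1$ consecutive values, and the least cocharge is $Q$.
\end{proof}

For $T=1$ this is the bound of \cite{AK}, with the equality of \cite{DFK}. For $T>1$ and $\g\ne A_{2r}$ it is \cite[Theorem 1.2]{Lin}. The next example shows what happens for other automorphisms.

\begin{example}
Let $\g=\mathfrak{sp}_4$ with $\alpha_1$ short. Let $\sigma f_1=-f_1$ and $\sigma f_2=f_2$, so that $\g^\sigma=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. We may take $T=2$, $\kappa=(1,0)$, the word $(2,1,2,1)$ and $h=1$. Let $\bR=(\omega_1,\omega_1)$ and $\lambda=0$, so that $\bm=(2,1)$. The string of color $2$ must have $\delta=\delta^*=1$.

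Suppose that color $1$ has one string, of length $2$. Then $\delta+\delta^*=2$ for this string. If $\delta=0$, then $E_1$ lowers the $\delta$ of color $2$ to $-1$, and the test fails. This happens even though the same string is admissible on its own. Only $\delta=\delta^*=1$ survives, and it contributes $q^2$. Two strings of length $1$ must both have $\delta=\delta^*=0$, and they contribute $q^4$. Hence $M^\sigma_{0,\bR}(q)=q^2+q^4$.
\end{example}

\section{Conclusion}

The graded multiplicities in a twisted fusion product of KR-modules are counted by rigged configurations for every automorphism of finite order. The modules enter only through the definition of the coriggings. The condition at the origin is a test on the riggings, and the condition at infinity is the corresponding test on the coriggings. Setting $q=1$ gives a cancellation-free rule for restricting any tensor product of KR-modules to $\g^\sigma$. No $Q$-system is used.

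Two questions remain. Our test is a piecewise-linear algorithm, and we do not have a uniform list of linear inequalities equivalent to it. Also, we have not treated level-restricted fusion products.

\appendix
\section{Proof of Theorem \ref{basis}}

Let $\ell\equiv1\pmod T$ be an odd prime greater than $\sum m_i$. Then $\mathbb F_\ell$ contains a primitive $T$-th root of unity. The space $\cU_\bR[\bm]$ and the map \eqref{hat} are defined over $\mathbb F_\ell$, and Lemma \ref{divis}(a) holds there with the same proof.

On Laurent polynomials in $A,y,z$, let $\varphi$ be the linear map that takes the $\ell$-th root of each monomial which is an $\ell$-th power, and kills all other monomials. Extend it to fractions by $\varphi(P/Q^\ell)=\varphi(P)/Q$. It commutes with permutations and rescalings of the variables. For each monomial valuation $\nu$,
\begin{equation}\label{frob}
\varphi(H^\ell F)=H\varphi(F),\qquad \ell\,\nu(\varphi F)\ge\nu(F).
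\end{equation}
Since $\varphi$ preserves polynomials, a function of order at least $\ell k$ along a hypersurface is sent to a function of order at least $k$ along it.

\begin{lemma}\label{closed}
For $g,g'\in\cU_\bR[\bm]$ over $\mathbb F_\ell$, there is $g\circ g'\in\cU_\bR[\bm]$ such that, in every chart,
$$
\widehat{g\circ g'}=\varphi\bigl(\hat g^{\,\ell-1}\hat g'\bigr).
$$
\end{lemma}
\begin{proof}
Put $F=\hat g^{\,\ell-1}\hat g'$ and $H=\varphi(F)=\sum_\ba H_\ba\prod_sA_s^{a_s}/a_s!$. Each $\ba$ here has weight $\bm$. Up to a constant, $H_\ba$ is the image under $\varphi$ of the coefficient of $A^{\ell\ba}$ in $F$. In particular, it does not involve the $y_s$ with $a_s=0$, and it does not change when the chart is enlarged. Also, $H$ inherits the symmetries of $\hat g$ and $\hat g'$ that express (U1).

The bounds in Lemma \ref{divis}(a) are convex functions of $\ba$. So the coefficient of $A^{\ell\ba}$ in $F$ satisfies $\ell$ times the bounds for $\ba$. Hence $H_\ba$ satisfies those bounds, and it has no other poles on the torus.

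Let $1,2$ be indices of the same color, and put $S=A_1+A_2$. We claim that $H|_{y_1=y_2}$ depends on $A_1,A_2$ only through $S$. Up to a constant, $\hat g$ arises by applying $\sum_sA_s\,\mathrm{ev}_{y_s}$ to each variable of $g$, where $s$ runs over the indices of that color. We have
$$
A_1\mathrm{ev}_{y_1}+A_2\mathrm{ev}_{y_2}=S\,\mathrm{ev}_{y_1}+A_2(\mathrm{ev}_{y_2}-\mathrm{ev}_{y_1}).
$$
So, as a polynomial in $S$ and $A_2$, $\hat g$ has its coefficient of $S^jA_2^k$ divisible by $(y_1-y_2)^k$. The same then holds for $F$.

By \eqref{frob}, the terms of $F$ with $k\ge\ell$ contribute nothing to $H|_{y_1=y_2}$. From a term with $k<\ell$, pull out the largest power of $S^\ell$. What remains has degree at most $2\ell-2$ in $A_1,A_2$, so its image has degree at most $1$. Therefore
$$
H|_{y_1=y_2}=H_0(S)+H_1(S)A_2 .
$$
Symmetry in $A_1$ and $A_2$ forces $H_1=0$, which proves the claim.

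Define $g\circ g'$ to be $H_\ba$ for an $\ba$ with all $a_s\le1$. By the claim and induction, $(g\circ g')_\ba=H_\ba$ for every $\ba$. Conditions (U2), (U3) and (U4) are special cases of the bounds on the $H_\ba$.
\end{proof}

Fix a shape valuation $\nu_0$. For one of its values $\mu$, let $\mathcal X_\mu\subset\cU_\bR[\bm]$ be the affine space of functions with $\nu_0(g)=\mu$ whose leading monomial has coefficient $1$.

\begin{lemma}\label{exchange}
Over $\C$, let $g,g'\in\mathcal X_\mu$, and let $\mathcal V$ be a finite set of integer-valued monomial valuations. Then there is $g''\in\mathcal X_\mu$ with
$$
\nu(g'')\ge\max\bigl(\nu(g),\nu(g')\bigr)\qquad\text{for all }\nu\in\mathcal V.
$$
\end{lemma}
\begin{proof}
Add to $\mathcal V$ the valuations $\min_\gamma\ord_\gamma$ and $-\max_\gamma\deg_\gamma$, and the orders in each $z_p^{\pm1}$. Lower bounds on these confine the numerator $Dg$ to a finite set of monomials. So membership in $\mathcal X_\mu$, together with given lower bounds on $\mathcal V$, is a finite system of linear equations over $\Z[\epsilon]$.

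If such a system is solvable over $\C$, then it is solvable modulo almost all primes. If it is not, then it is unsolvable modulo almost all primes. Put $n_\nu=\nu(g)$ and $n'_\nu=\nu(g')$. It thus suffices to work over $\mathbb F_\ell$, with $\ell>|n_\nu-n'_\nu|$ for all $\nu$, starting from elements that satisfy the lower bounds $n_\nu$ and $n'_\nu$.

We have $g\circ g'=g+g\circ(g'-g)$. By \eqref{frob}, the last term has $\nu_0>\mu$. So $g\circ g'\in\mathcal X_\mu$. Again by \eqref{frob},
$$
\nu(g\circ g')\ge n_\nu+(n'_\nu-n_\nu)/\ell .
$$
The left side is an integer. It is therefore at least $n_\nu$, and it is at least $n_\nu+1$ when $n'_\nu>n_\nu$. Replace $g$ by $g\circ g'$ and repeat. After finitely many steps all the required bounds hold.
\end{proof}

We can now finish the proof. An integer-valued monomial valuation $\nu$ is bounded above on $\mathcal X_\mu$, by its value on the prescribed term $A^\ba h_\ba\phi_\ba y^\bd z^\be$. It attains its maximum on an affine subspace. By Lemma \ref{exchange}, any finite number of these subspaces meet, and some finite intersection is finite-dimensional. Hence they all contain a common element $\vartheta_\mu$.

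Let $g\ne0$ and $\mu=\nu_0(g)$. Then $\nu(\vartheta_\mu)\ge\nu(g)$ for all integer-valued $\nu$. Subtracting a multiple of $\vartheta_\mu$ from $g$ raises $\nu_0$ and lowers no $\nu$. The process stays in a finite-dimensional space, so it terminates. Thus the $\vartheta_\mu$ form a basis adapted to all integer-valued monomial valuations.

Equivalently, after a common denominator is cleared, the Newton polytope of each $\hat\vartheta_\mu$ that occurs in $\hat g$ lies inside that of $\hat g$. This gives adaptedness to the lexicographic valuations as well, and proves Theorem \ref{basis}.

\end{document}
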